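\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=32mm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QC}{\mathrm{QC}^\vee_R}
\newcommand{\Ch}{\mathbf{Ch}_R}
\newcommand{\scMod}{\mathbf{Mod}^{\mathrm{sc}}_R}
\newcommand{\Com}{\mathbf{Com}}
\newcommand{\Lies}{\mathbf{Lie}^s}
\newcommand{\Sur}{\mathbf{Sur}}
\newcommand{\Wt}{W_{\mathrm{tame}}^{-1}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\APerf}{APerf}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nest}{Nest}
\DeclareMathOperator{\triv}{triv}
\DeclareMathOperator{\id}{id}
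\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cons}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}

\begin{document}

\title{Strict Cooperads and Explicit Partition Lie Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brantner, Campos and Nuiten obtained point-set models for spectral and derived partition Lie algebras over coherent rings from a Koszul duality for divided power $\infty$-operads.

We give a direct proof, using only strict cooperads and monads on pro-coherent modules. In the spectral case, we recover both of their models. In the derived case, their cocomposition on nested chains of partitions is not well defined, and we replace it by a smaller cooperad of labelled trees.
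\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By the theorem of Lurie \cite{DAGX} and Pridham \cite{Pri}, a formal moduli problem in characteristic zero is the same thing as a differential graded Lie algebra. Brantner and Mathew \cite{BM} removed the assumption on the characteristic. Their substitutes for Lie algebras, the \emph{spectral} and \emph{derived partition Lie algebras}, are algebras over two $\infty$-categorical monads, and it is not evident that they can be described by strict operations. The main theorem of Brantner, Campos and Nuiten \cite{BCN} is that they can, over any coherent ring.

The proof in \cite{BCN} lifts both monads to new kinds of $\infty$-operads, develops Koszul duality for these, and then rectifies the resulting theory. We show that the lift is unnecessary. The partition Lie monads are determined by their action on duals of cotangent fibres, and a classical bar construction supplies such an action at the point-set level. Symmetric groups then only ever act on ordinary modules and simplicial sets.

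\subsection{Statement of Results}
Fix a coherent commutative ring $R$. The monads $\Lie^\pi_{R,\EE_\infty}$ and $\Lie^\pi_{R,\Delta}$ act on the $\infty$-category $\QC$ of pro-coherent modules, which is the localisation of chain complexes at the \emph{tame} weak equivalences. We recall these notions in Section \ref{sec:monads}. Over a field, tame weak equivalences are quasi-isomorphisms and the monads are those of \cite{BM}.

All operads and cooperads are reduced: they vanish in arity $0$ and equal $R$ in arity $1$. In particular, $\Com$ is the nonunital commutative operad.

\subsection*{The models}
Let $\mathbf{E}$ be the surjections operad \cite{MS,BF}. Algebras over the cobar construction $\Omega(\mathbf{E}^\vee)$ are the \emph{spectral partition $L_\infty$-algebras}, spelled out in \cite[Definition 4.46]{BCN}. Let $\Lies$ be the shifted Lie operad, with $\Lies(r)$ in degree $1-r$, and let $\Sur$ be the surjections cooperad of \cite{BCN}, which we construct again in Appendix \ref{app}.

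For the derived case, we use pointed simplicial sets $X(r)$. A $d$-simplex other than the basepoint is a rooted tree with leaves $1,\dots,r$, in which each vertex has at least two inputs and is labelled by a nonconstant monotone map $[d]\to[1]$. Simplicial operators act on the labels. A non-root vertex whose label becomes $0$ is merged with its parent. The result is the basepoint if the root label becomes $0$ or if any label becomes $1$. Cutting trees makes $X$ a cooperad, so the reduced cochains $\widetilde{R}[X]^\vee$ form a cosimplicial operad.

\begin{theorem}[Explicit partition Lie algebras]\label{main}
For every coherent ring $R$, there are equivalences of $\infty$-categories over $\QC$:
\begin{enumerate}
\item $\mathbf{Alg}_{\Omega(\mathbf{E}^\vee)}[\Wt]\simeq \Alg_{\Lie^\pi_{R,\EE_\infty}}(\QC)$;
\item $\mathbf{Alg}_{\Lies\otimes_{\mathrm{lev}}\Sur^\vee}[\Wt]\simeq \Alg_{\Lie^\pi_{R,\EE_\infty}}(\QC)$;
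\item $\mathbf{Alg}^{\mathrm{sc},\mathrm{res}}_{\widetilde{R}[X]^\vee}[\Wt]\simeq \Alg_{\Lie^\pi_{R,\Delta}}(\QC)$.
\end{enumerate}
In (1) and (2), the algebras are arbitrary chain complexes. In (3), they are restricted algebras in simplicial-cosimplicial modules.
\end{theorem}

Parts (1) and (2) are the equivalences of \cite[Theorems 4.47 and 4.53]{BCN}.

\subsection*{The derived setting}
Part (3) is the equivalence of \cite[Theorem 5.42]{BCN}, with one correction and one clarification.

The correction concerns the operad. In \cite{BCN}, it is dual to the barycentric subdivision of the doubly suspended partition complexes $\Sigma|\Pi_r|^\diamond$. The cocomposition given there is not a simplicial map, and Warning \ref{warn} shows that no map of that shape can have the required effect on homology. We therefore do not prove the statement as printed. Our $X(r)$ is another equivariant triangulation of the same space. Over a field, the resulting algebras satisfy a single family of identities (Remark \ref{rem:explicit}).

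The clarification concerns simplicial-cosimplicial modules whose terms are not projective. For these, we form the infinite sum in the total complex in the derived sense; see Remark \ref{rem:we}.

\subsection*{The method}
Each of the three operads is the dual of a strict cooperad $C$, and we treat them together.
\begin{itemize}
\item A monad on $\QC$ which preserves sifted colimits is determined by its restriction to duals of connective almost perfect modules, because these are dense (Lemma \ref{lem:dense}).
\item Strict $C^\vee$-algebras are monadic over $\QC$, and their monad preserves sifted colimits (Theorem \ref{thm:rect}). For geometric realisations, this follows formally from d\'ecalage.
\item This monad is the partition Lie monad as soon as cotangent fibres can be computed by strict $C$-coalgebras (Proposition \ref{prop:bar}). In the spectral case, the check is that a certain map is injective. In the derived case, it is that a certain polyhedron is star-shaped.
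\end{itemize}
The argument also constructs the partition Lie monads. It uses no pro-coherent symmetric sequences, genuine equivariant spectra, functor calculus or $\infty$-categorical bar constructions, and no comparison map between the two spectral operads. We do not recover the general theory of PD $\infty$-operads of \cite{BCN}, which is of interest in its own right.

\subsection*{Earlier work}
The description of the monads by their values on finite type objects is due to Brantner--Mathew \cite[Section 3]{BM}. The spectral operads and the use of tame equivalences are due to \cite{BCN}. Proposition \ref{prop:model} and Lemma \ref{lem:cell} are nonequivariant and shortened forms of arguments in Sections 4 and 5 of that paper, and we prove them in full.

Over a field, Le Grignou and Roca i Lucio \cite{LR} obtain spectral point-set models directly from formal moduli problems. They also pair $\Omega C$-algebras with $C^\vee$-algebras and reduce to comparing a sum with a product. Petersen, Roca i Lucio and Yalin \cite{PRY} compare strict and $\infty$-categorical bar constructions, again over a field. Neither work treats coherent rings or the derived case.

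Our $X$ is a simplicial form of the cooperad of trees with edge lengths of Salvatore \cite{Sal} and Ching \cite{Chi}; see also \cite{CS}. The appendix uses the prisms of Berger--Fresse \cite{BF2} and the description of surjections as relative chains due to Adamaszek--Jones \cite{AJ}; see also \cite{BrM}.

\subsection{Outline}
In \textbf{Section \ref{sec:monads}}, we define the partition Lie monads and give a criterion for recognising them. \textbf{Section \ref{sec:rect}} contains the rectification theorem and reduces Theorem \ref{main} to the existence of a bar functor. We construct such functors in \textbf{Section \ref{sec:spectral}} for the spectral case and in \textbf{Section \ref{sec:derived}} for the derived case. In \textbf{Appendix \ref{app}}, we deduce the cooperad axioms for $\Sur$ from the Alexander--Whitney formula.

\section{Monads on pro-coherent modules}\label{sec:monads}

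\subsection{Pro-coherent modules}
Complexes are graded homologically. Write $\APerf_{\geq 0}\subset\Mod_{R,\geq 0}$ for the connective almost perfect modules, that is, those represented by nonnegatively graded complexes of finite free modules. Write $\Coh$ for the almost perfect modules with bounded homology. By definition,
$$\QC=\mathrm{Ind}(\Coh^{\op})=\Fun^{\mathrm{ex}}(\Coh,\mathrm{Sp}).$$
A map of complexes $V\to V'$ is a \emph{tame weak equivalence} if $\Hom(N,V)\to\Hom(N,V')$ is a quasi-isomorphism for every complex $N$ of projective modules. We use two results from homological algebra.

\begin{theorem}[Becker, J{\o}rgensen, Neeman]\label{thm:input}\
\begin{enumerate}
\item The category $\Ch$ has a combinatorial stable model structure with the tame weak equivalences, the surjections as fibrations, and the injections with degreewise projective cokernel as cofibrations \cite[Proposition 1.3.6]{Bec}.
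\item The homotopy category of complexes of projectives is compactly generated. Up to equivalence, its compact objects are the duals of the bounded below complexes of finite projectives with bounded homology \cite{Jor}, \cite[Propositions 7.12 and 7.14]{Nee}.
\end{enumerate}
\end{theorem}

By (1), $\Ch[\Wt]$ is the dg nerve of the complexes of projectives, and every short exact sequence of complexes gives a cofibre sequence in it. By (2), we may identify it with $\QC$.

Applying $\Hom(-,R)$ to nonnegatively graded complexes of projectives defines a functor $(-)^\vee\colon\Mod_{R,\geq 0}^{\op}\to\QC$. It is fully faithful on $\APerf_{\geq 0}^{\op}$, and we write $\mathscr{C}\subset\QC$ for the essential image of this subcategory.

\begin{lemma}[Uniqueness of extensions]\label{lem:dense}
Every endofunctor of $\QC$ which preserves sifted colimits is left Kan extended from $\mathscr{C}$. Hence restriction to $\mathscr{C}$ is fully faithful on monads which preserve both sifted colimits and $\mathscr{C}$.
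\end{lemma}

\begin{proof}
Let $\mathscr{C}_0\subset\mathscr{C}$ consist of the $M^\vee$ with $M\in\Coh_{\geq 0}$. The restricted Yoneda functor $\QC\to\Fun(\mathscr{C}_0^{\op},\mathscr{S})$ factors through reduced excisive functors as
$$\Fun^{\mathrm{ex}}(\Coh,\mathrm{Sp})\longrightarrow \mathrm{Exc}_*(\Coh_{\geq 0},\mathrm{Sp})\xrightarrow{\ \Omega^\infty\ }\mathrm{Exc}_*(\Coh_{\geq 0},\mathscr{S}).$$
The first functor is an equivalence because $\Coh$ is obtained from $\Coh_{\geq 0}$ by inverting suspension \cite[Proposition C.1.1.7]{SAG}. The second is an equivalence by \cite[Proposition 1.4.2.22]{HA}. Thus $\mathscr{C}_0$ is dense: each $Y$ is the colimit of $(\mathscr{C}_0)_{/Y}\to\QC$. This index category has finite coproducts, so it is sifted. Our endofunctor is therefore left Kan extended from $\mathscr{C}_0$, and hence from $\mathscr{C}$ by transitivity. The last claim follows since a fully faithful monoidal functor is fully faithful on algebras.
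\end{proof}

\subsection{The partition Lie monads}
Let $\mathscr{R}$ be the $\infty$-category of connective nonunital $\EE_\infty$-$R$-algebras (the \emph{spectral case}) or of nonunital simplicial commutative $R$-algebras (the \emph{derived case}). The trivial algebra functor $\triv\colon\Mod_{R,\geq 0}\to\mathscr{R}$ has a left adjoint $\cot$, the cotangent fibre.

\begin{lemma}[Finiteness]\label{lem:finite}\
\begin{enumerate}
\item The functor $\cot\circ\triv$ preserves $\APerf_{\geq 0}$.
\item If $\bigoplus_{r\geq 1}M_r$ lies in $\APerf_{\geq 0}$, then $\bigoplus_r M_r^\vee\to(\bigoplus_r M_r)^\vee$ is an equivalence in $\QC$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor preserves geometric realisations and commutes with base change, and $\APerf_{\geq 0}$ is the closure of the finite free modules under realisations. It thus suffices to treat $R=\ZZ$ and the module $\ZZ^n$. The value is then $\ZZ\otimes_A L_{A/\ZZ}$ for the square-zero extension $A=\ZZ\oplus\ZZ^n$. The cotangent complex of a finitely generated ring over $\ZZ$ is almost perfect, by \cite[Proposition 4.12]{Qui} in the derived case and by \cite[Proposition 7.2.4.31 and Theorem 7.4.3.18]{HA} in the spectral case.

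(2) Each $M_r$ is almost perfect. The homotopy groups of the sum are finitely generated, so $M_r$ is $c_r$-connective with $c_r\to\infty$. Represent $M_r$ by a complex of finite free modules in degrees $\geq c_r$. The map is then an isomorphism of complexes.
\end{proof}

Let $\mathscr{R}^{\mathrm{ft}}\subset\mathscr{R}$ consist of the algebras with almost perfect cotangent fibre. By Lemma \ref{lem:finite}(1), the functor $\cot(-)^\vee\colon(\mathscr{R}^{\mathrm{ft}})^{\op}\to\mathscr{C}$ has the left adjoint $M^\vee\mapsto\triv M$. This adjunction gives a monad $L_0$ on $\mathscr{C}$ with $L_0(M^\vee)=\cot(\triv M)^\vee$.

\begin{definition}[Partition Lie monads]\label{def:monad}
The \emph{partition Lie monad} is the monad on $\QC$ which preserves sifted colimits and restricts to $L_0$ on $\mathscr{C}$. It is denoted by $\Lie^\pi_{R,\EE_\infty}$ in the spectral case and by $\Lie^\pi_{R,\Delta}$ in the derived case.
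\end{definition}

Such a monad is unique by Lemma \ref{lem:dense}. Its existence will follow from our proof.

\begin{lemma}[Recognition]\label{lem:recog}
Let $L$ be a monad on $\QC$ which preserves sifted colimits, and suppose that $\cot(-)^\vee$ lifts to a functor $\mathscr{R}^{\op}\to\Alg_L(\QC)$. For $M\in\APerf_{\geq 0}$, extend the dual of the counit $\cot(\triv M)\to M$ to a map of $L$-algebras
\begin{equation}\label{eq:compare}
L(M^\vee)\longrightarrow\cot(\triv M)^\vee.
\end{equation}
If this map is always an equivalence, then $L$ is the partition Lie monad.
\end{lemma}

\begin{proof}
By hypothesis, $L$ preserves $\mathscr{C}$, and $L|_{\mathscr{C}}$ acts on the right adjoint $(\mathscr{R}^{\mathrm{ft}})^{\op}\to\mathscr{C}$. The monad of an adjunction is the endomorphism algebra of the right adjoint \cite[Lemma 4.7.3.1]{HA}. The action is therefore classified by a map of monads $L|_{\mathscr{C}}\to L_0$, whose components are the maps \eqref{eq:compare}.
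\end{proof}

\begin{remark}[Agreement of definitions]
Over a field, Definition \ref{def:monad} is the definition of \cite{BM}. In \cite{BCN}, the monad is introduced as the action of the dual of an operadic bar construction. By construction, that action preserves sifted colimits and sends $M^\vee$ to the sum of the duals of the weight pieces of $\cot(\triv M)$. The Koszul dual algebra defined there is a lift of $\cot(-)^\vee$, and \eqref{eq:compare} is the map of Lemma \ref{lem:finite}(2). So it is the same monad, as also recorded in \cite[Propositions 3.53 and 3.87]{BCN}. This remark only translates the statement of the theorem, and no proof below depends on it.
\end{remark}

\section{Rectification}\label{sec:rect}

Let $\mathbf{M}$ be $\Ch$ in the spectral case, and the category $\scMod$ of simplicial-cosimplicial modules in the derived case. A property holds \emph{termwise} if it holds in each degree or bidegree. We write $V^\natural$ for the graded or bigraded module underlying $V$. A \emph{disc} is a shift of the complex $R\xrightarrow{=}R$.

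\subsection{Simplicial-cosimplicial modules}
By normalisation, an object of $\scMod$ is a bicomplex $V_0\leftarrow V_1\leftarrow\cdots$ whose columns $V_p$ are nonpositively graded complexes. Put
$$\|V\|=\colim_n\,\Tot(V_{\leq n})\in\QC,$$
with the colimit formed in $\QC$. A map is a \emph{tame weak equivalence} if $\|-\|$ inverts it. The functor $\|-\|$ sends short exact sequences to cofibre sequences. If $V$ is termwise projective, then $\|V\|$ is represented by the direct sum total complex $\Tot V$, as the transition maps are cofibrations.

\begin{notation}[Elementary objects]
Let $\mathcal{F}$ be the set of nonpositively graded complexes of finite free modules. Write $N\langle p\rangle$ for $N$ placed in column $p$, and $N\langle p,p-1\rangle$ for $N\xrightarrow{=}N$ placed in columns $p$ and $p-1$. The \emph{elementary} objects of $\scMod$ are the $N\langle p,p-1\rangle$ with $N\in\mathcal{F}$ and $p\geq 1$, and the $N\langle p\rangle$ with $N\in\mathcal{F}$ a disc and $p\geq 0$. The former are simplicially contractible and the latter cosimplicially contractible. The elementary objects of $\Ch$ are the discs.
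\end{notation}

\begin{proposition}[The tame model structure]\label{prop:model}
The category $\mathbf{M}$ has a combinatorial model structure with the tame weak equivalences, whose cofibrations are the injections with termwise projective cokernel. It has a set of generating trivial cofibrations with elementary cokernels, and $\mathbf{M}[\Wt]\simeq\QC$.
\end{proposition}

\begin{proof}
For $\Ch$, this is Theorem \ref{thm:input}. Let $\mathbf{M}=\scMod$.

\emph{Connective objects.} Call $Y\in\QC$ connective if all maps to it from negatively graded complexes of projectives are null. For a complex of projectives $Y$, this says that the inclusion of the subcomplex $Y_{<0}$ is null-homotopic. So connective objects are closed under sums. They are also closed under extensions and suspension, and hence under colimits. An object which is $n$-connective for all $n$ vanishes, since the compact generators are bounded above.

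Every nonpositively graded complex of projectives is a retract of a transfinite extension of members of $\mathcal{F}$. Indeed, we can add complements to make its terms free, and each basis element then lies in a subcomplex spanned by finitely many basis elements in each degree. Eklof's lemma states that the vanishing of $\Ext^1(-,Y)$ is stable under transfinite extensions \cite[Section 6]{Hov2}. So a nonpositively graded complex $Y$ is connective if and only if $\Ext^1(N,Y)=[N[-1],Y]$ vanishes for all $N\in\mathcal{F}$.

\emph{The model structure.} Let $\mathcal{E}$ be the set of elementary objects, which contains a set of projective generators. Let $\mathcal{S}$ consist of $\mathcal{E}$ and all $N\langle p\rangle$ with $N\in\mathcal{F}$. For $Z\in\mathcal{S}$, choose an exact sequence $0\to Z''\to Z'\to Z\to 0$ with $Z'$ projective. Let $\mathcal{I}$ consist of the maps $0\to Z$ and $Z''\to Z'$ for $Z\in\mathcal{S}$, and let $\mathcal{J}\subset\mathcal{I}$ consist of those with $Z\in\mathcal{E}$.

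As usual for cotorsion pairs \cite[Sections 4 and 6]{Hov2}, a map is $\mathcal{I}$-injective if and only if it is surjective with kernel in the $\Ext^1$-orthogonal $\mathcal{S}^\perp$, and likewise for $\mathcal{J}$ and $\mathcal{E}^\perp$. Filtering by columns and using Eklof's lemma shows that the $\mathcal{I}$-cofibrations are the stated ones. The total complex of the cokernel of a relative $\mathcal{J}$-cell complex is a transfinite extension of contractible complexes of projectives, so it is contractible. By the recognition theorem for cofibrantly generated model categories \cite[Theorem 2.1.19]{Hov}, it remains to prove that
$$\text{for } V\in\mathcal{E}^\perp:\qquad V\in\mathcal{S}^\perp\iff\|V\|\simeq 0.$$

We have $\Ext^1(N\langle p,p-1\rangle,V)=\Ext^1(N,V_p)$. If $N$ is a disc and $p\geq 1$, then $\Ext^1(N\langle p\rangle,V)$ is the homology in column $p-1$ of the corresponding row. So $V\in\mathcal{E}^\perp$ means that the rows are exact and that $V_p$ is connective for $p\geq 1$.

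Put $Z_p=\ker(V_p\to V_{p-1})$, with $Z_0=V_0$. Writing $N\in\mathcal{F}$ as a quotient of a sum of discs gives $\Ext^1(N\langle p\rangle,V)=\Ext^1(N,Z_p)$. Hence $V\in\mathcal{S}^\perp$ if and only if all $Z_p$ are connective. Since the rows are exact, $\Tot(V_{\leq p})\simeq Z_p[p]$. The cofibre of $Z_p[p]\to\|V\|$ is built from the $V_n[n]$ with $n>p$, so it is $(p+1)$-connective. If $\|V\|\simeq 0$, then each $Z_p$ is therefore connective. Conversely, if each $Z_p$ is connective, then $\|V\|$ is $p$-connective for all $p$, and so vanishes.

\emph{The localisation.} Let $H$ be the cellular chain complex of $[0,\infty)$, with vertices $x_p$ and edges $y_p$, so that $\partial y_p=x_p-x_{p-1}$ for $p\geq 1$. Put $y_0=0$. For a complex of projectives $Y$, let $\Res Y\subset H\otimes Y$ be the bicomplex whose $p$-th column is the part of $(x_p\otimes Y)\oplus(y_p\otimes Y)$ of total degree $\leq p$. Its horizontal differential is $y_p\otimes a\mapsto -x_{p-1}\otimes a$.

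The augmentation of $H$ gives a surjection $\Tot\Res Y\to Y$. Filter its kernel using the subcomplexes $Y_{\leq m}$ for $m\geq 0$. The quotients are the reduced chains on $[m,\infty)$, tensored with $Y_{\leq 0}$ if $m=0$ and with $Y_m[m]$ otherwise. So the kernel is contractible.

If $V$ is termwise projective with horizontal differential $h$, then $a\mapsto x_p\otimes a-y_p\otimes ha$, for $a\in V_p$, defines a natural map $V\to\Res\Tot V$. On total complexes it is a section of the augmentation, so it is a weak equivalence. Thus $\Tot$ and $\Res$ induce inverse equivalences.
\end{proof}

\begin{remark}[Comparison of weak equivalences]\label{rem:we}
In \cite[Theorem 5.5]{BCN}, weak equivalences are described using the strict total complex of every $V$. This agrees with $\|V\|$ if $V$ is termwise projective, and for all $V$ if $R$ has finite global dimension. In general, our cofibrations and fibrant objects are those specified there, and these data determine the weak equivalences of a model structure. Our proof also gives Theorem \ref{main} for the subcategories of termwise projective algebras, where no distinction arises.
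\end{remark}

\subsection{Algebras over duals of cooperads}

\begin{definition}[Admissible cooperads]
In the spectral case, an \emph{admissible cooperad} $C$ is a cooperad in nonnegatively graded complexes such that each $C(r)$ is termwise finite free over $R[\Sigma_r]$. In the derived case, it is a cooperad in simplicial modules such that each $C(r)$ is termwise a finite permutation module.
\end{definition}

Fix such a $C$ and put $P=C^\vee$. Let $\mathbf{A}$ be the category of \emph{restricted $P$-algebras}, that is, of algebras in $\mathbf{M}$ over the monad
$$T(V)=\bigoplus_{r\geq 1}\big(P(r)\otimes V^{\otimes r}\big)^{\Sigma_r}$$
of \cite{Fr00}. In the spectral case, the norm identifies $T$ with the usual monad $P\circ(-)$, so $\mathbf{A}$ is the category of ordinary $P$-algebras. In both cases, $T$ preserves filtered colimits and termwise projective objects, and colimits in $\mathbf{A}$ are computed on underlying graded or bigraded algebras. We call $A\in\mathbf{A}$ \emph{quasi-free} if $A^\natural$ is a free algebra $T(G)$ with $G$ termwise projective.

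\begin{lemma}[Cell attachments]\label{lem:cell}
Let $A$ be quasi-free, let $V\to V'$ be a cofibration in $\mathbf{M}$ with cokernel $Z$, and let $A'=A\amalg_{TV}TV'$ for some map $V\to A$. Then $A'$ is quasi-free and $A\to A'$ is a cofibration in $\mathbf{M}$. If $Z$ is elementary, it is a trivial cofibration.
\end{lemma}

\begin{proof}
A termwise splitting of $V'\to Z$ identifies $A^\natural\to A'^\natural$ with $T(G)\to T(G\oplus Z^\natural)$. This proves the first claim.

Give $G$ weight $0$ and $Z$ weight $1$. The differential, or any simplicial or cosimplicial operator, sends $G$ into $A$ and $Z$ into $A\oplus Z$. So it preserves the increasing filtration by weight. This filtration consists of cofibrations, and its associated graded is $A\amalg TZ$. It thus suffices to show that the summand of $A\amalg TZ$ of weight $n\geq 1$ is weakly trivial when $Z$ is elementary.

In the spectral case, this summand is $P_A(n)\otimes_{\Sigma_n}Z^{\otimes n}$, where $P_A$ is the enveloping operad. The module
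$$P_A(n)^\natural=\bigoplus_m P(n+m)^\natural\otimes_{\Sigma_m}G^{\otimes m}$$
is projective over $R[\Sigma_n]$, so tensoring with it is exact. Since $Z$ is a disc, $Z^{\otimes n}$ is bounded and acyclic. Its canonical filtration is therefore finite, and the quotients are cones of identity maps of $R[\Sigma_n]$-modules. Hence the summand is a finite extension of contractible complexes.

In the derived case, we argue as in \cite{Dol}. A simplicial contraction of $Z$ is a family of endomorphisms $h_t$ of the terms $Z_p^q$, indexed by $t\in\Delta^1_p$ and compatible with all operators, which interpolates between $\id$ and $0$. A cosimplicial contraction is such a family indexed by $t\in\Delta^1_q$. Coproducts of algebras are formed termwise, so the maps $\id\amalg\, T(h_t)$ give a contraction of the same kind on each summand of positive weight.
\end{proof}

\begin{theorem}[Rectification]\label{thm:rect}
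Put $\mathscr{A}=\mathbf{A}[\Wt]$. The forgetful functor $U\colon\mathscr{A}\to\QC$ is monadic. Its left adjoint is computed by $T$ on termwise projective objects, and the resulting monad $L$ preserves sifted colimits.
\end{theorem}

\begin{proof}
Let $\mathcal{I}$ and $\mathcal{J}$ be generating cofibrations and trivial cofibrations of $\mathbf{M}$ as in Proposition \ref{prop:model}. We refer to $T\mathcal{I}$-cell complexes as \emph{cell algebras}. By Lemma \ref{lem:cell} and transfinite induction, cell algebras are quasi-free, and every relative $T\mathcal{J}$-cell complex with quasi-free domain is a weak equivalence. The small object argument gives functorial resolutions by cell algebras. So $\mathscr{A}$ is also the localisation of the cell algebras, and of the termwise projective algebras. The same holds for categories of diagrams.

\emph{Strict diagrams.} By the retract argument, a relative $T\mathcal{I}$-cell complex between cell algebras is a weak equivalence if and only if it has the left lifting property against the maps which are fibrations in $\mathbf{M}$. The cell algebras thus form a category of cofibrant objects in the sense of Brown, in which cofibrations and trivial cofibrations are stable under coproducts and transfinite composition. For such a category, localisation commutes with forming diagram categories \cite[Theorem 7.9.8, dual form]{Cis}. Hence
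$$\Fun(D,\mathbf{A})[\Wt]\simeq\Fun(D,\mathscr{A})$$
for every small category $D$. Taking $D=[1]$ shows that $U$ is conservative.

\emph{The left adjoint.} If $V\to V'$ is a trivial cofibration between cofibrant objects, then $TV\to TV'$ is a retract of a relative $T\mathcal{J}$-cell complex with the quasi-free domain $TV$. By Ken Brown's lemma, $T$ preserves weak equivalences between termwise projective objects. The free-forgetful adjunction on such objects therefore descends to the localisations.

\emph{Geometric realisations.} Let $A_\bullet$ be a simplicial diagram of termwise projective algebras. In the derived case, let $|A_\bullet|$ be its diagonal. In the spectral case, let it be the normalised total complex, which is an algebra via the shuffle map. By the Eilenberg--Zilber theorem, the underlying complex is in both cases equivalent to the total complex of a simplicial diagram of complexes of projectives. So $|-|$ preserves weak equivalences, and it sends a split augmentation to a weak equivalence. It induces a functor $\rho\colon\Fun(\Delta^{\op},\mathscr{A})\to\mathscr{A}$ with $\rho\circ\mathrm{const}\simeq\id$.

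The join of ordinals gives the d\'ecalage maps \cite{Ill}
$$A_n\longleftarrow\big|\,[m]\mapsto A_{[n]\star[m]}\,\big|\longrightarrow|A_\bullet|,$$
which are natural in $[n]$. The left map comes from a split augmentation, so we obtain a transformation $\eta\colon\id\to\mathrm{const}\circ\rho$. It is invertible on constant diagrams. Moreover, $\rho(\eta)$ is invertible: interchange the two realisations and use that $A_{[\bullet]\star[m]}\to A_m$ is split for each $m$. By \cite[Proposition 5.2.7.4]{HTT}, these two properties make $\eta$ the unit of a localisation onto the constant diagrams. As $\Delta^{\op}$ is weakly contractible, this says that $\eta$ is a colimit cocone.

The same argument applies to $T=\id$, and $U$ commutes with $\rho$ and $\eta$. So $\mathscr{A}$ has geometric realisations and $U$ preserves them. By the Barr--Beck--Lurie theorem \cite[Theorem 4.7.3.5]{HA}, $U$ is monadic.

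\emph{Filtered colimits.} A diagram in $\QC$ indexed by a nonzero ordinal is represented by a chain $(V_\alpha)$ in $\mathbf{M}$ for which all maps $\colim_{\beta<\alpha}V_\beta\to V_\alpha$ are cofibrations. Its colimit is then the strict colimit \cite[Propositions 1.3.4.24 and 1.3.4.25]{HA}. The functor $T$ preserves such chains and their colimits, so $L$ preserves colimits of chains. Every infinite directed poset is the union of a continuous chain of directed subposets of smaller cardinality \cite[Lemma 1.6]{AR}. By induction on cardinality, $L$ preserves all filtered colimits. Since it also preserves realisations, it preserves sifted colimits \cite[Corollary 5.5.8.17]{HTT}.
\end{proof}

\subsection{Explicit Koszul duality}
We now choose a strict model $\mathbf{R}$ for $\mathscr{R}$. In the derived case, it consists of the termwise projective simplicial nonunital commutative algebras. In the spectral case, it consists of the nonnegatively graded, termwise projective algebras over any $\Sigma$-cofibrant resolution of $\Com$. This presents $\mathscr{R}$ by the usual rectification of $\EE_\infty$-algebras \cite{Hin}, \cite[Theorem 12.5.A]{Fr09b}. In both cases, $\cot$ is the left derived functor of the indecomposables $Q$. It is computed on cell algebras, whose underlying graded or termwise algebras are free on free modules.

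\begin{definition}[Bar functors]
A \emph{bar functor} for $C$ is a functor $\mathcal{B}$ from $\mathbf{R}$ to termwise projective coalgebras over the comonad
$$C\circ M=\bigoplus_{r\geq 1}\big(C(r)\otimes M^{\otimes r}\big)_{\Sigma_r},$$
together with a natural map of modules $\epsilon\colon\mathcal{B}A\to QA$, such that:
\begin{enumerate}
\item[(B1)] $\mathcal{B}$ preserves weak equivalences;
\item[(B2)] $\epsilon$ is a weak equivalence when $A$ is a cell algebra;
\item[(B3)] $\mathcal{B}(\triv M)$ is the cofree coalgebra $C\circ M$, and $\epsilon$ is its projection to $M$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:bar}
If an admissible cooperad $C$ has a bar functor, then the monad $L$ of Theorem \ref{thm:rect} is the partition Lie monad. Hence $\mathbf{A}[\Wt]$ is the $\infty$-category of partition Lie algebras.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:recog}. By (B1) and (B2), $\mathcal{B}$ computes $\cot$, and $\epsilon\colon\mathcal{B}(\triv M)\to M$ represents the counit. The dual of a $C$-coalgebra $N$ is a $T$-algebra via $T(N^\vee)\to(C\circ N)^\vee\to N^\vee$. So $A\mapsto(\mathcal{B}A)^\vee$ is a functor $\mathbf{R}^{\op}\to\mathbf{A}$. It preserves weak equivalences, because weak equivalences between termwise projective connective modules are homotopy equivalences. It therefore induces a lift $\mathscr{R}^{\op}\to\mathscr{A}\simeq\Alg_L(\QC)$ of $\cot(-)^\vee$.

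Let $M$ be termwise finite free, and put $M_r=(C(r)\otimes M^{\otimes r})_{\Sigma_r}$. Then $M_r$ is termwise finite free and $T(M^\vee)=\bigoplus_r M_r^\vee$. By (B3), the map \eqref{eq:compare} is the inclusion $\bigoplus_r M_r^\vee\to(\bigoplus_r M_r)^\vee$. Since $\bigoplus_r M_r\simeq\cot(\triv M)$, this is an equivalence by Lemma \ref{lem:finite}.
\end{proof}

\section{Chain models for spectral partition Lie algebras}\label{sec:spectral}

We use that $\Com$ is Koszul over every commutative ring \cite[Sections 5 and 6]{Fr04}: each $\Lies(r)$ is finite free over $R$, and there are quasi-isomorphisms
$$(\Lies)^\vee\longrightarrow\mathrm{B}(\Com),\qquad\qquad\Omega\big((\Lies)^\vee\big)\longrightarrow\Com.$$
Here $\mathrm{B}$ and $\Omega$ are the chain-level bar and cobar constructions. In each arity, they have finite filtrations whose quotients are sums of tensor products indexed by trees. So they preserve quasi-isomorphisms between nonnegatively graded, termwise $R$-projective (co)operads. They also preserve the property of being termwise finite free over the symmetric groups.

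\begin{theorem}[Chain models]\label{thm:spectral}
Let $C$ be an admissible dg-cooperad with $C(r)$ in positive degrees for $r\geq 2$. Suppose that $C$ is connected to $(\Lies)^\vee$ by quasi-isomorphisms of nonnegatively graded, termwise $R$-projective cooperads. Then
$$\mathbf{Alg}_{C^\vee}[\Wt]\simeq\Alg_{\Lie^\pi_{R,\EE_\infty}}(\QC).$$
\end{theorem}

\begin{proof}
By the preceding remarks, $\Omega C$ is a $\Sigma$-cofibrant resolution of $\Com$. We use it to define $\mathbf{R}$. For an $\Omega C$-algebra $A$, let $\mathcal{B}A$ be its classical bar construction \cite{GJ}, \cite[Section 4]{Fr09a}. This is the cofree coalgebra $C\circ A$, with its differential twisted by the coderivation extending the action of the generators of $\Omega C$,
$$\mu\colon\bigoplus_{r\geq 2}\big(C(r)[-1]\otimes A^{\otimes r}\big)_{\Sigma_r}\longrightarrow A.$$
The complex $\mathcal{B}A$ contains $A$ as its arity one part, and is thus the cone of $\mu$, whose source carries the differential of $(\mathcal{B}A/A)[-1]$. The cokernel of $\mu$ is $QA$. Let $\epsilon$ be the map from the cone to the cokernel.

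For (B1), filter by arity and use that each $C(r)$ is a bounded below complex of free $R[\Sigma_r]$-modules. For (B2), note that a cell algebra is, without its differential, a free algebra over a free operad. Splitting off the root vertex of a tree shows that $\mu$ is then injective, so $\epsilon$ is a quasi-isomorphism. Finally, (B3) holds because $\mu=0$ for a trivial algebra. Proposition \ref{prop:bar} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1) and (2)]
For (1), take $C=\mathrm{B}(\mathbf{E})$. Its dual is $\Omega(\mathbf{E}^\vee)$, and we have quasi-isomorphisms $\mathrm{B}(\mathbf{E})\to\mathrm{B}(\Com)\leftarrow(\Lies)^\vee$.

For (2), take $C=(\Lies)^\vee\otimes_{\mathrm{lev}}\Sur$. It is admissible because $\Sur$ is, and $C(r)$ lies in degrees $\geq r-1$. Proposition \ref{prop:sur} gives a quasi-isomorphism of cooperads $C\to(\Lies)^\vee$.
\end{proof}

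\section{Simplicial-cosimplicial models for derived partition Lie algebras}\label{sec:derived}

\subsection{The cooperad of labelled trees}
We encode a vertex of a tree by the set of leaves above it. A family of subsets is \emph{nested} if any two members are disjoint or comparable.

\begin{cons}[Labelled trees]
Let $I$ be a nonempty finite set. Write $\Nest(I)$ for the simplicial set of functions
$$\ell\colon\{S\subseteq I:|S|\geq 2\}\longrightarrow\Delta^1$$
whose support $\{S:\ell(S)\neq 0\}$ is nested. Here $0$ and $1$ denote the constant simplices of $\Delta^1$. For $|I|\geq 2$, we define two pointed quotients.
\begin{enumerate}
\item To form $K(I)$, collapse all $\ell$ with $\ell(I)=0$ to the basepoint. In addition, whenever $\ell(S)=1$, identify $\ell$ with the function obtained by resetting it to $0$ on all proper subsets of $S$.
\item To form $X(I)$, collapse all $\ell$ such that $\ell(I)=0$ or $\ell(S)=1$ for some $S$.
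\end{enumerate}
For $|I|=1$, both are $\Nest(I)_+=S^0$. Note that $X(I)$ is a quotient of $K(I)$, and is the simplicial set described in the introduction.

Let $y=\{I_1,\dots,I_b\}$ be a partition of $I$. Restricting $\ell$ to the unions of at least two blocks, and to the subsets of each block, defines a map
$$\Delta_y\colon\Nest(I)\longrightarrow\Nest(y)\times\Nest(I_1)\times\dots\times\Nest(I_b).$$
For a surjection $f\colon I'\to I$, we define a pointed map $f^*\colon K(I)\to K(I')$. The function $f^*\ell$ takes the value $\ell(S)$ on $f^{-1}(S)$ for $|S|\geq 2$, the value $1$ on each fibre with at least two elements, and the value $0$ elsewhere. The identifications in (1) make $f^*$ functorial in $f$, so $\widetilde{R}[K]$ is a right $\Com$-module.
\end{cons}

\begin{lemma}\label{lem:cooperad}
The maps $\Delta_y$ make $C=\widetilde{R}[X]$ an admissible cooperad, and make $\widetilde{R}[K]$ a left $C$-comodule in right $\Com$-modules. We have $\widetilde{R}[K]\circ_{\Com}\mathbf{1}=C$, and in each simplicial degree $d$ the right module $\widetilde{R}[K]_d$ is free on $C_d$.
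\end{lemma}

\begin{proof}
The maps $\Delta_y$ on $\Nest$ are coassociative and counital, since they are restrictions of functions. Consider the image of $\Delta_y\ell$ in $X(y)\wedge K(I_1)\wedge\dots\wedge K(I_b)$. It is the basepoint if $\ell(I)=0$.

We claim that it is also the basepoint if $\ell(S)=1$ for some $S$ not contained in a block. If $S$ is a union of blocks, the first factor is the basepoint. Otherwise, some block $I_j$ meets $S$ without being comparable to it. Then $\ell(I_j)=0$, so the factor in $K(I_j)$ is the basepoint.

If instead $\ell(S)=1$ with $S\subseteq I_j$, then resetting $\ell$ below $S$ only affects the factor $K(I_j)$, where the same identification is made. Hence $\Delta_y$ descends to maps
$$K(I)\to X(y)\wedge\bigwedge_j K(I_j),\qquad\qquad X(I)\to X(y)\wedge\bigwedge_j X(I_j).$$
The claim also shows that $\Delta_{y'}(f^*\ell)$ is the basepoint unless $y'=f^{-1}(y)$ for some partition $y$ of $I$. In that case, it is obtained from $\Delta_y\ell$ by applying $f^*$ in each block. So the coaction is a map of right modules.

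Finally, represent a non-basepoint simplex of $K(I)$ by the function which vanishes below every set of value $1$. The sets of value $1$, together with the remaining singletons, form a partition $y$. Every other member of the support is a union of at least two blocks. So the simplex is uniquely of the form $f^*\ell$, where $f\colon I\to y$ is the projection and $\ell$ is a non-basepoint simplex of $X(y)$. This proves the last sentence of the lemma.
\end{proof}

\begin{lemma}[Contractibility]\label{lem:contract}
For $|I|\geq 2$, the pointed space $|K(I)|$ is $\Sigma_I$-equivariantly contractible.
\end{lemma}

\begin{proof}
Realisation preserves colimits and finite limits. So $|K(I)|$ has the same description as $K(I)$, with $[0,1]$ in place of $\Delta^1$. We change coordinates by putting
$$m(S)=\ell(S)\prod_{S'\supsetneq S}\big(1-\ell(S')\big).$$
The members of the support which contain a given nonempty set $S$ form a chain. Telescoping along this chain gives
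$$\prod_{S'\supsetneq S}\big(1-\ell(S')\big)=1-\sum_{S'\supsetneq S}m(S').$$
Taking $S$ to be a singleton shows that $m$ lies in the polyhedron
$$\mathsf{P}=\Big\{m\geq 0\ :\ m\text{ has nested support and }\sum_{S\ni i}m(S)\leq 1\text{ for all }i\in I\Big\}.$$
Every $m\in\mathsf{P}$ occurs: put $\ell(S)=m(S)/(1-\sum_{S'\supsetneq S}m(S'))$, with $0/0=0$. The only values of $\ell$ which $m$ does not determine are those below a set of value $1$, and $m$ does not depend on them. As $m(I)=\ell(I)$, we obtain an equivariant continuous bijection
$$|K(I)|\longrightarrow\mathsf{P}/\{m(I)=0\}$$
of compact Hausdorff spaces. The homotopy $m\mapsto tm$ contracts the target.
\end{proof}

\begin{remark}[Partition complexes]
Send a convex combination of a chain of partitions to the function $m$ for which $m(S)$ is the total weight of the partitions having $S$ as a block. This identifies the nerve of the partition lattice with $\mathsf{P}$, as in Ching's description by weighted trees \cite{Chi}. It induces an equivariant homeomorphism $\Sigma|\Pi_r|^\diamond\cong|X(r)|$. We do not need this identification.
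\end{remark}

\subsection{Partition Lie algebras}

\begin{proof}[Proof of Theorem \ref{main}(3)]
For $A\in\mathbf{R}$, put $\mathcal{B}A=\widetilde{R}[K]\circ_{\Com}A$, formed in each simplicial degree. By Lemma \ref{lem:cooperad}, this is a $C$-coalgebra with $(\mathcal{B}A)_d\cong C_d\circ A_d$, so it is termwise projective. The projection $\widetilde{R}[K]\to\mathbf{1}$ onto arity one induces $\epsilon\colon\mathcal{B}A\to QA$. Property (B3) follows from $\widetilde{R}[K]\circ_{\Com}\mathbf{1}=C$.

Note that $\mathcal{B}A$ is the diagonal of the bisimplicial module $(d,e)\mapsto\widetilde{R}[K]_d\circ_{\Com}A_e\cong C_d\circ A_e$. For fixed $d$, this is obtained by applying a functor termwise to the simplicial module $A$. A weak equivalence in $\mathbf{R}$ is a homotopy equivalence of simplicial modules, and termwise functors preserve these. This gives (B1).

For (B2), we fix $e$ instead. It then suffices to treat a constant algebra $A$ which is free on a set $G$. In this case,
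$$\mathcal{B}A=\bigoplus_{r\geq 1}\widetilde{R}\big[(K(r)\wedge G^r_+)/\Sigma_r\big].$$
The summand with $r=1$ is $QA$, and the others are acyclic by Lemma \ref{lem:contract}. Proposition \ref{prop:bar} completes the proof.
\end{proof}

\begin{remark}[Operations and relations]\label{rem:explicit}
Composition in $\widetilde{R}[X]^\vee$ is grafting of trees. In cosimplicial degree $d$, this operad is therefore free on one symmetric operation for each arity $r\geq 2$ and each nonconstant $t\colon[d]\to[1]$. Over a field, a restricted algebra structure on $\mathfrak{g}^d$ thus consists of formal power series
$$f_t=\sum_{r\geq 2}f_{t,r},\qquad\qquad f_{t,r}\colon\Gamma^r(\mathfrak{g}^d)\to\mathfrak{g}^d.$$
These must commute with the simplicial operators. For a cosimplicial operator $\theta\colon[d]\to[e]$, they must satisfy
$$\theta_*\circ f_t=\Big(\sum_{s\theta=t}f_s\Big)\circ\Big(\id-\sum_{s\theta=0}f_s\Big)^{-1}\circ\theta_*,$$
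where $s$ runs over nonconstant maps $[e]\to[1]$ and the inverse is compositional. Indeed, the right side expands as the sum over the trees which $\theta^*$ contracts to a single vertex labelled $t$. There are no further relations.
\end{remark}

\begin{warning}[Nested chains of partitions]\label{warn}
Let $Y(r)$ be the barycentric subdivision of the simplicial bar construction of $\Com$. The cocomposition on $Y$ in \cite[Constructions 5.35 and 5.38]{BCN} assigns the empty chain to a branch of the one-term chain $[\hat 1]$, where $\hat 1$ is the indiscrete partition. The empty chain is not a vertex of the subdivision, and admitting it as one would make $Y(r)$ contractible for $r\geq 2$.

The difficulty is not one of convention. For $y=12|3$, the map $\Delta_y\colon Y(3)\to Y(2)\wedge Y(2)$ is required to collapse all chains in which the block $\{1,2\}$ does not occur. Only the six triangles subdividing $[\hat 0<y<\hat 1]$ survive. But $Y(2)$ is a circle with two edges, so the fundamental cycle of $Y(2)\wedge Y(2)$ involves eight triangles. Any simplicial map of this shape is therefore zero on $H_2$, which would force the bracket $[[x_1,x_2],x_3]$ to vanish. This bracket is nonzero in partition Lie algebras, since $\Delta_y\colon X(3)\to X(2)\wedge X(2)$ is surjective on $H_2$.

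Proposition \ref{prop:bar} applies equally to any other repair which comes with a bar functor.
\end{warning}

\appendix
\section{The surjections cooperad}\label{app}

We recall the formulas of \cite[Appendix A]{BCN} and give a short proof that they define a dg-cooperad.

A \emph{word} in a nonempty finite set $I$ is a map $u\colon A\to I$ from a finite linear order, whose elements we call positions. A position is a \emph{caesura} if it is not the last one in its fibre. The module $\Sur(I)$ is spanned by all words, modulo those which are not surjective or have two equal adjacent letters. It is graded by the number of caesuras, and is termwise finite free over $R[\Sigma_I]$.

To record signs, attach an anticommuting symbol $e_a$ to each position. We identify the generator $u$ with the ordered product $c(u)$ of the symbols of its caesuras. The Berger--Fresse differential \cite{BF} is then the sum over all deletions of one position, with the following signs. Deleting a caesura $a$ acts by $\partial/\partial e_a$. Deleting the last position of a fibre acts by $-\partial/\partial e_a$, where $a$ is the preceding position in that fibre.

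\begin{cons}[Cocomposition]
Let $S\subseteq I$ be nonempty, and let $I/S$ be obtained by collapsing $S$ to one letter $v$. Let $a_1<\dots<a_k$ be the positions of $u$ with letters in $S$. \emph{Cutting at $a_i$} produces two words. The word $u_i'$ in $I/S$ is obtained by relabelling $a_1,\dots,a_i$ by $v$ and deleting $a_{i+1},\dots,a_k$. The word $u_i''$ in $S$ is the restriction of $u$ to $a_i,\dots,a_k$. If $u_i''$ is surjective, each caesura of $u$ is a caesura of exactly one of the two words. We put
$$\Delta_S(u)=\sum_{i=1}^k\pm\,u_i'\otimes u_i''\ \in\ \Sur(I/S)\otimes\Sur(S),$$
with the signs determined by $c(u)=\pm\,c(u_i')\,c(u_i'')$.
\end{cons}

\begin{proposition}\label{prop:sur}
The maps $\Delta_S$ make $\Sur$ a dg-cooperad. Sending each surjective word of degree $0$ to $1$ defines a quasi-isomorphism of cooperads $\Sur\to\Com^\vee$.
\end{proposition}

\begin{proof}
Suppose that $u$ has equal letters in adjacent positions $a<b$. If this letter lies in $S$ and we cut at or before $a$, then the repetition survives in $u_i''$. In all other cases it survives in $u_i'$. So $\Delta_S$ is well defined, and we may check coassociativity and compatibility with the differential before dividing out adjacent repetitions.

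\emph{Counitality.} If $|S|=1$, only the last cut contributes. If $S=I$, only the first cut contributes.

\emph{Coassociativity.} Cuts for disjoint subsets commute. For $S'\subseteq S$, both iterated cocompositions are sums over a cut at $a\in u^{-1}(S)$ and a cut at $b\in u^{-1}(S')$ with $a\leq b$, and they give the same three words. Cutting at $b$ first also allows $a>b$, but then the middle word omits a letter. In all cases the signs agree, as they compare $c(u)$ with the product of the three resulting monomials.

\emph{The differential.} Let $N(u)$ be the complex spanned by the surjective subwords of $u$, indexed by their sets of positions. Multiplication of symbols identifies it with the tensor product of the complexes for the parts of $u$ over $I\setminus S$ and over $S$. The map $\Delta_S$ is the identity on the first factor, so we may assume that $S=I$. The words $u_i'$ are then constant, and the complex of a constant word on $A$ is the simplicial chain complex $N_*(\Delta^A)$. We must show that
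$$\Delta_I\colon N(u)\longrightarrow N_*(\Delta^A)\otimes N(u)$$
is a chain map.

Write the faces of $\Delta^A$ as products of the symbols of all their vertices, so that the boundary is $\sum_a\partial/\partial e_a$. Fix an order on $I$, and send a subword $w$ to
$$c(w)\prod_{i\in I}e_{\mathrm{last}_w(i)}.$$
Up to a shift of degrees, this identifies $N(u)$ with the quotient of $N_*(\Delta^A)$ by the faces which omit a letter. It respects differentials: this is clear for the deletion of a caesura, and the minus sign for a last position arises by exchanging its symbol with that of its predecessor in the fibre.

The faces which omit a letter form a subcomplex of $\Delta^A$. So the quotient is a dg-comodule over $N_*(\Delta^A)$ under the Alexander--Whitney map
$$[a_1,\dots,a_k]\longmapsto\sum_i\,[a_1,\dots,a_i]\otimes[a_i,\dots,a_k].$$
When $w_i''$ is surjective, it has the same last positions as $w$, and $c(w)=e_{a_1}\cdots e_{a_{i-1}}c(w_i'')$. This coaction is therefore exactly $\Delta_I$, which is thus a chain map.

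\emph{The augmentation.} For a word of degree $0$, only the first cut contributes, with sign $+$. So $\Sur\to\Com^\vee$ is a map of cooperads. On underlying complexes it is the augmentation of the surjections operad, which is a quasi-isomorphism \cite{MS,BF}.
\end{proof}

\begin{thebibliography}{DAGX}

\bibitem[AJ]{AJ} M.~Adamaszek and J.~D.~S.~Jones, \emph{The symmetric join operad}, Homology Homotopy Appl. 15 (2013).

\bibitem[AR]{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, Cambridge University Press, 1994.

\bibitem[Bec]{Bec} H.~Becker, \emph{Models for singularity categories}, Adv. Math. 254 (2014).

\bibitem[BF02]{BF2} C.~Berger and B.~Fresse, \emph{Une d\'ecomposition prismatique de l'op\'erade de Barratt--Eccles}, C. R. Math. Acad. Sci. Paris 335 (2002).

\bibitem[BF04]{BF} C.~Berger and B.~Fresse, \emph{Combinatorial operad actions on cochains}, Math. Proc. Cambridge Philos. Soc. 137 (2004).

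\bibitem[BCN]{BCN} L.~Brantner, R.~Campos and J.~Nuiten, \emph{PD operads and explicit partition Lie algebras}, arXiv:2104.03870. Our references are to the arXiv version.

\bibitem[BM]{BM} L.~Brantner and A.~Mathew, \emph{Deformation theory and partition Lie algebras}, arXiv:1904.07352.

\bibitem[BrM]{BrM} G.~Brumfiel and J.~Morgan, \emph{Explicit acyclic models and (co)chain operations}, arXiv:2310.03729.

\bibitem[Chi]{Chi} M.~Ching, \emph{Bar constructions for topological operads and the Goodwillie derivatives of the identity}, Geom. Topol. 9 (2005).

\bibitem[CS]{CS} M.~Ching and P.~Salvatore, \emph{Koszul duality for topological $E_n$-operads}, arXiv:2002.03878.

\bibitem[Cis]{Cis} D.-C.~Cisinski, \emph{Higher categories and homotopical algebra}, Cambridge University Press, 2019.

\bibitem[Dol]{Dol} A.~Dold, \emph{Homology of symmetric products and other functors of complexes}, Ann. of Math. 68 (1958).

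\bibitem[Fr00]{Fr00} B.~Fresse, \emph{On the homotopy of simplicial algebras over an operad}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[Fr04]{Fr04} B.~Fresse, \emph{Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004), 115--215.

\bibitem[Fr09a]{Fr09a} B.~Fresse, \emph{Operadic cobar constructions, cylinder objects and homotopy morphisms of algebras over operads}, Contemp. Math. 504 (2009).

\bibitem[Fr09b]{Fr09b} B.~Fresse, \emph{Modules over operads and functors}, Lecture Notes in Math. 1967, Springer, 2009.

\bibitem[GJ]{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{Operads, homotopy algebra and iterated integrals for double loop spaces}, arXiv:hep-th/9403055.

\bibitem[Hin]{Hin} V.~Hinich, \emph{Rectification of algebras and modules}, Doc. Math. 20 (2015).

\bibitem[Ho99]{Hov} M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.

\bibitem[Ho02]{Hov2} M.~Hovey, \emph{Cotorsion pairs, model category structures, and representation theory}, Math. Z. 241 (2002).

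\bibitem[Ill]{Ill} L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. 283, Springer, 1972.

\bibitem[J{\o}r]{Jor} P.~J{\o}rgensen, \emph{The homotopy category of complexes of projective modules}, Adv. Math. 193 (2005).

\bibitem[LR]{LR} B.~Le Grignou and V.~Roca i Lucio, \emph{A new approach to formal moduli problems}, arXiv:2306.07227.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.

\bibitem[DAGX]{DAGX} J.~Lurie, \emph{Derived algebraic geometry X: formal moduli problems}, 2011.

\bibitem[HA]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[SAG]{SAG} J.~Lurie, \emph{Spectral algebraic geometry}, 2018.

\bibitem[MS]{MS} J.~McClure and J.~Smith, \emph{Multivariable cochain operations and little $n$-cubes}, J. Amer. Math. Soc. 16 (2003).

\bibitem[Nee]{Nee} A.~Neeman, \emph{The homotopy category of flat modules, and Grothendieck duality}, Invent. Math. 174 (2008), 255--308.

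\bibitem[PRY]{PRY} D.~Petersen, V.~Roca i Lucio and S.~Yalin, \emph{Unifying Koszul dualities via point-set models}, arXiv:2603.29910.

\bibitem[Pri]{Pri} J.~P.~Pridham, \emph{Unifying derived deformation theories}, Adv. Math. 224 (2010).

\bibitem[Qui]{Qui} D.~Quillen, \emph{On the (co-)homology of commutative rings}, Proc. Sympos. Pure Math. 17 (1970).

\bibitem[Sal]{Sal} P.~Salvatore, \emph{Configuration operads, minimal models and rational curves}, D.Phil. thesis, University of Oxford, 1998.

\end{thebibliography}

\end{document}
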